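\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title{A proof of the Wang--Yang--Yang conjecture on the zeros of $ff^{(k)}-a$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1995, Bergweiler and Eremenko completed the proof of a conjecture of Hayman: if $f$ is a transcendental meromorphic function in $\C$, then $ff'$ takes every finite nonzero value infinitely often. Wang, Yang and Yang conjectured in 1993 that the same holds for $ff^{(k)}$ for every $k$. We prove this conjecture, and we allow the value to be any rational function $a\not\equiv0$. We also show that, for $k\geq2$, the meromorphic functions in a domain for which $ff^{(k)}$ omits $1$ form a quasinormal family of order $k-1$, and we describe its non-normal sequences. The functions in this family whose zeros all have multiplicity at least $k$ form a normal family. This answers a question of Zhang and Xu.
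\end{abstract}

\section{Introduction}
Hayman \cite{Ha} proved that $f^nf'$ takes every finite nonzero value infinitely often when $f$ is transcendental meromorphic and $n\geq3$, and he later conjectured this for all $n\geq1$. Mues \cite{Mu} settled the case $n=2$. The last case is the following theorem of Bergweiler and Eremenko \cite{BE}; see also Chen and Fang \cite{CF}.\\

\noindent{\bf Theorem A.} {\it If $f$ is a transcendental meromorphic function in $\C$, then $ff'$ takes every finite nonzero value infinitely often.}\\

Wang, Yang and Yang \cite{WYY} conjectured that $f'$ can be replaced by any derivative; see the survey of Eremenko and Langley \cite{EL}.\\

\noindent{\bf Conjecture.} {\it If $f$ is a transcendental meromorphic function in $\C$ and $k\geq2$, then $ff^{(k)}$ takes every finite nonzero value infinitely often.}\\

The products $f^l(f^{(k)})^n$ of higher degree have been treated by Nevanlinna theory; see \cite{JH} and the references there. For $ff^{(k)}$, the conclusion has been obtained under extra assumptions, for example that $f$ is entire and has only zeros of multiplicity at least $k$ \cite{PZ}, or comparatively few simple zeros \cite{Wa}. Yang and Hu \cite{YH} showed that, for a given entire function of finite order, it can fail for at most one $k$. The closest earlier result is due to Langley \cite{La}.\\

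\noindent{\bf Theorem B.} {\it If $f$ is a transcendental entire function, then $ff''$ takes every finite nonzero value infinitely often.}\\

To our knowledge, the conjecture has remained open for meromorphic functions for every $k\geq2$, and for entire functions for every $k\geq3$. In Section 4 we prove it in full, with a rational function in place of the value (Theorem \ref{Picard}).

For families of functions, the following criterion is given by Zhang and Xu \cite[Theorem 4.1]{ZX}.\\

\noindent{\bf Theorem C.} {\it Let $\mathcal F$ be a family of meromorphic functions in a domain $D$, and let $b\in\C\setminus\{0\}$. Suppose that each $f\in\mathcal F$ has only zeros of multiplicity at least $k+1$, and that $ff^{(k)}$ omits $b$. Then $\mathcal F$ is normal.}\\

They ask whether $k+1$ can be replaced by $k$ \cite[Problem 4.1]{ZX}. In Section 3 we prove a compactness theorem that needs no assumption on multiplicities. It implies both the conjecture and a positive answer to this question (Theorem \ref{Family}).

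Two examples show where the difficulty lies. For $k=1$, the Zalcman--Pang lemma (see \cite{Za}) reduces the problem to functions of finite order. For $k\geq2$, the substitution preserving $ff^{(k)}$ is $t^{-k/2}f(z+t\zeta)$, and that lemma does not cover this exponent when $f$ has unrestricted simple zeros. In fact normality fails, as $f_n(z)=nz$ shows. Next, $f=\tan z$ satisfies
$$f(f''+2f)+2=2\cos^{-4}z\neq0.$$
So a proof has to distinguish $f''$ from $f''+2f$, which the lemma on the logarithmic derivative does not do.

Our starting point is the method of Tan \cite{Ta}, who extended the theorems of Grahl--Nevo \cite{GN} and Lappan to $P^n(\C)$. In his Lemma 3.4, several families are rescaled at the same points and scales so that one limit is nontrivial, and a relation among the families then forces all limits to be trivial. We apply this idea to $1/f,f'/f,\dots,f^{(k-1)}/f$ in the region where the holomorphic function
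$$G=\frac{f^2}{ff^{(k)}-a}$$
is large (Lemma \ref{Rescale}). There $f$ turns out to be close to a solution of $gg^{(k)}=a$, or to a large multiple of a polynomial.

The main new step is to show that, in the limit, this region has no boundary apart from the zeros of the polynomial. We follow the curves of steepest descent of $|G|$ across a supposed boundary. A theorem of Bergweiler and Langley \cite{BL} implies that each curve uses a definite amount of quasihyperbolic energy in the set where $ff^{(k)}$ is large. The components of this set are simply connected because $a$ is omitted, and Hardy's inequality shows that there is not enough energy for all the curves. We also use subharmonic limits, in the manner of Eremenko and Sodin \cite{ES}, and the classical length--area method.

\section{Notations}
Throughout, $k\geq2$ is fixed. We write $D(z,r)$ for an open disc and $\triangle=D(0,1)$. Convergence of functions is locally uniform unless stated otherwise. The members of a sequence in a domain $D$ need only be defined on each compact subset of $D$ for large $n$. A family is \emph{quasinormal of order $q$} if each sequence in it has a subsequence converging spherically outside at most $q$ points.

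We call $(f,a)$ an \emph{admissible pair} in $D$ if $f$ is meromorphic, $a$ is holomorphic, and neither $a$ nor $ff^{(k)}-a$ has a zero. We then set
\begin{align}\label{GH}
H=\frac1{ff^{(k)}-a},\qquad G=f^2H,\qquad\text{so that}\qquad \frac{f^{(k)}}f=\frac a{f^2}+\frac1G.
\end{align}
At a pole of $f$ of order $p$, the functions $H$ and $G$ vanish to orders $2p+k$ and $k$. Hence both are holomorphic, and the zeros of $G$ are exactly the zeros and poles of $f$. An \emph{admissible sequence} is a sequence of admissible pairs $(f_n,a_n)$ with $a_n\to a$, where $a$ has no zeros. We write $G_n,H_n$ for the associated functions.

For a constant $c\neq0$, the pair $(cf,c^2a)$ is admissible and has the same $G$. The \emph{rescaling at $z$ by $t>0$} is the admissible pair
$$\tilde f(\zeta)=t^{-k/2}f(z+t\zeta),\qquad \tilde a(\zeta)=a(z+t\zeta),$$
for which $\tilde H(\zeta)=H(z+t\zeta)$ and $\tilde G(\zeta)=t^{-k}G(z+t\zeta)$. At points where $f\neq0,\infty$, put
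$$N_f=\max\Big\{|f|^{-2/k},\ \max_{1\leq j<k}|f^{(j)}/f|^{1/j}\Big\},\qquad \ell_f=\frac1{\max\{1,N_f\}}.$$
Then $N_{\tilde f}(\zeta)=tN_f(z+t\zeta)$. If $\ell_f\geq\lambda$, then $|f|^2\geq\lambda^k$ and $|f'/f|\leq1/\lambda$.

The \emph{flux} of a Borel subset $S$ of a level set $\{|G|=\tau\}$, $\tau>0$, is
$$\mu(S)=\int_S|G'/G|\,|dz|.$$
For nonconstant $G$, the \emph{trajectory} from $z\in S$ is the curve $\gamma_z(u)$, $u\geq0$, with $\gamma_z(0)=z$ and $G(\gamma_z(u))=e^{-u}G(z)$. We always discard the countably many $z$ for which the segment $(0,G(z)]$ contains a critical value. The remaining trajectories are pairwise disjoint. Each continues past any finite time up to which it stays in a compact subset of the domain. In the local coordinate $\log G$ they are horizontal lines and $\mu$ is vertical length. Hence moving along trajectories preserves $\mu$, and for Borel functions $\varphi\geq0$,
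\begin{align}\label{area}
\int_S\int\varphi(\gamma_z(u))\,|\gamma_z'(u)|^2\,du\,d\mu(z)\leq\int\varphi\,dxdy.
\end{align}

We use the following known results.\\

\noindent{\bf The Bergweiler--Langley theorem} \cite{BL}. Let $\mathcal F$ be a family of meromorphic functions in a domain such that $f$ and $f^{(k)}$ have no zeros for all $f\in\mathcal F$, where $k\geq2$. Then $\{f'/f:f\in\mathcal F\}$ is normal.\\

\noindent{\bf Hardy's inequality} (Ancona \cite{An}). If $W\subset\C$ is a bounded simply connected domain and $\phi$ is Lipschitz on $\overline W$ and zero on $\partial W$, then
$$\int_W\frac{\phi^2}{\dist(z,\partial W)^2}\,dxdy\leq16\int_W|\nabla\phi|^2\,dxdy.$$

\noindent{\bf Rad\'o's theorem.} A continuous function on a plane domain which is holomorphic outside its zero set is holomorphic.\\

\noindent{\bf The minimum modulus theorem} \cite[Ch.~I, Theorem 11]{Le}. There is an absolute constant $C_*$ such that, if $\phi$ is holomorphic near $\overline D(0,2eR)$ and $\phi(0)=1$, then for some $s\in[R/2,R]$,
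$$\min_{|z|=s}\log|\phi|\geq-C_*\max_{|z|\leq2eR}\log|\phi|.$$

\noindent{\bf Compactness of subharmonic functions} \cite[Theorem 4.1.9]{Ho}. A locally bounded sequence of nonnegative subharmonic functions has a subsequence $v_n$ converging in $L^1_{loc}$ to a subharmonic function $V$. Moreover $\limsup_n\sup_Ev_n\leq\sup_EV$ for each compact set $E$.

\section{The quasinormality theorem for $ff^{(k)}$}
Let $a_n\to a$. The limits $g=\lim f_n/A_n$, with $A_n>0$, that occur below are of two kinds:
\begin{align}\label{kinds}
\begin{split}
&\text{either $A_n=1$ for all $n$ and $gg^{(k)}=a$,}\\
&\text{or $A_n\to\infty$ and $g\not\equiv0$ is a polynomial of degree less than $k$.}
\end{split}
\end{align}
A holomorphic $g$ of the first kind has no zeros, and one of the second kind has at most $k-1$.

\begin{theorem}\label{Main}
Every admissible sequence $(f_n,a_n)$ in a domain $D$ has a subsequence with one of the following properties.
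\begin{itemize}
\item[(a)] $G_n$ is locally bounded, and $f_n$ converges spherically in $D$.
\item[(b)] There are $A_n>0$ and a holomorphic function $g$ in $D$, satisfying (\ref{kinds}), such that $f_n/A_n\to g$ and $G_n\to\infty$ in $D\setminus g^{-1}(0)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{Max}
There is $C=C(k)$ such that the following hold for $f$ meromorphic near $\overline B$, where $B=D(z,t)$.
\begin{itemize}
\item[(i)] If $(f,a)$ is admissible near $\overline B$ and $|a|\geq a_0>0$, then $|H(z)|\leq Ca_0^{-1}\max\{1,t^{-k}\sup_B|G|\}$.
\item[(ii)] If $|ff^{(k)}|\geq1$ near $\overline B$, then $|f(z)|^2\geq t^k/C$.
\end{itemize}
\end{lemma}
\begin{proof}
By rescaling we may take $B=\triangle$. Let $\phi=H$ in (i) and $\phi=1/f^2$ in (ii), and put $Y=\sup_\triangle|f^2\phi|$. Let $(1-|z|)^k|\phi(z)|$ attain its maximum $X$ at $z_0$, and put $\rho=(1-|z_0|)/2$. Then $|\phi|\leq2^k|\phi(z_0)|$ on $D(z_0,\rho)$. By Schwarz's lemma, $|\phi|\geq|\phi(z_0)|/2$ on $D(z_0,2^{-k-2}\rho)$, so $|f|^2\leq2Y/|\phi(z_0)|$ there. Cauchy's estimate gives
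$$X\,|f(z_0)f^{(k)}(z_0)|\leq CY.$$
Since $|\phi(0)|\leq X$, this proves (ii). It also proves (i), because either $|H(z_0)|\leq2/a_0$ or $|f(z_0)f^{(k)}(z_0)|\geq a_0/2$.
\end{proof}

The next three lemmas concern zero-free holomorphic solutions of
\begin{align}\label{ODE}
f^{(k)}/f=a/f^2+E.
\end{align}
Later $E$ will be $1/G$ or $0$. The functions $y_0=1/f$ and $y_j=f^{(j)}/f$ $(1\leq j\leq k)$ satisfy
\begin{align}\label{system}
y_0'=-y_0y_1,\qquad y_j'=y_{j+1}-y_1y_j\quad(1\leq j<k),\qquad y_k=ay_0^2+E.
\end{align}

\begin{lemma}\label{Rescale}
Let $f_n$ be zero-free holomorphic solutions of (\ref{ODE}) in a domain $\Omega$, with holomorphic coefficients $a_n\to a$ and $E_n\to0$, where $a$ has no zeros. Then along a subsequence $f_n/A_n\to g$ in $\Omega$, where $g$ has no zeros in $\Omega$ and (\ref{kinds}) holds.
\end{lemma}
\begin{proof}
We first show that $N_{f_n}$ is locally bounded. Otherwise there is a disc $\overline D(p,r)\subset\Omega$ on which, along a subsequence, the maximum $R_n$ of $(r-|z-p|)N_{f_n}(z)$ tends to infinity. Let it be attained at $z_n$, where we may assume $z_n\to z_*$. Rescale at $z_n$ by $t_n=1/N_{f_n}(z_n)\to0$. Then
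$$N_{\tilde f_n}(0)=1,\qquad N_{\tilde f_n}(\zeta)\leq\frac{R_n}{R_n-|\zeta|}\quad(|\zeta|<R_n).$$
So, along a subsequence, the $k$ functions $y_0,\dots,y_{k-1}$ formed from $\tilde f_n$ converge simultaneously to bounded entire functions. These are constants $c_0,\dots,c_{k-1}$, not all zero. In the limit, (\ref{system}) gives
$$c_0c_1=0,\qquad c_j=c_1^j\quad(1\leq j<k),\qquad c_1^k=a(z_*)c_0^2.$$
As $a(z_*)\neq0$, all $c_j$ vanish, a contradiction.

Thus $1/f_n$ and $f_n'/f_n$ are locally bounded. Fix $z_0\in\Omega$. Along a subsequence, $f_n/|f_n(z_0)|$ converges to a zero-free function and $|f_n(z_0)|$ has a limit in $(0,\infty]$. Take $A_n=1$ if this limit is finite, and $A_n=|f_n(z_0)|$ otherwise. Then (\ref{kinds}) follows from (\ref{ODE}).
\end{proof}

\begin{lemma}\label{Lip}
Let $f$ be a zero-free holomorphic solution of (\ref{ODE}) near a rectifiable path $\gamma$ from $z$ to $z'$, with $|a|\leq1$. Then
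$$|\ell_f(z)-\ell_f(z')|\leq2\int_\gamma(1+|E|)\,|dz|.$$
\end{lemma}
\begin{proof}
The function $N=\max\{1,N_f\}$ is locally Lipschitz. Almost everywhere on $\gamma$, its derivative in arc length is that of a term attaining the maximum. By (\ref{system}), the derivative of $|y_0|^{2/k}$ has modulus at most $N^2$, and $|y_j'|\leq2N^{j+1}+|E|$ for $1\leq j<k$. So where $|y_j|^{1/j}=N$, the derivative of this term has modulus at most $2N^2(1+|E|)$. Hence $|(1/N)'|\leq2(1+|E|)$.
\end{proof}

\begin{lemma}\label{Rado}
Let $\Omega\subset D$ be domains and $b\in\partial\Omega\cap D$. Let $a$ be holomorphic and zero-free in $D$, and let $g$ be holomorphic in $\Omega$ with $gg^{(k)}=a$. Then
$$\limsup_{\Omega\ni z\to b}\frac{\ell_g(z)}{\dist(z,\partial\Omega)}=\infty.$$
\end{lemma}
\begin{proof}
Suppose that $\ell_g\leq C\dist(\cdot,\partial\Omega)$ in $\Omega\cap B$, where $B\subset D$ is a disc centred at $b$. We claim that $g$ tends to $0$ at every point of $\partial\Omega\cap B$.

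If not, there are $z_n\to b'\in\partial\Omega\cap B$ with $|g(z_n)|\geq c>0$. Let $g_n$ be the rescaling of $g$ at $z_n$ by $t_n=\dist(z_n,\partial\Omega)$, and let $X_n=\{\zeta:z_n+t_n\zeta\notin\Omega\}$. Along a subsequence, $\dist(\cdot,X_n)\to\dist(\cdot,X)$ for a closed set $X$ with $\dist(0,X)=1$. Let $\Omega'$ be the component of $\C\setminus X$ containing $0$. Since $g_n(0)\to\infty$, Lemma \ref{Rescale} gives a subsequence with $g_n/A_n\to P$ in $\Omega'$, where $A_n\to\infty$ and $P$ is a polynomial of degree $q<k$ without zeros in $\Omega'$.

Our assumption reads $\max\{t_n,N_{g_n}(\zeta)\}\geq1/(C\dist(\zeta,X_n))$. In the limit,
$$\max_{1\leq j<k}|P^{(j)}(\zeta)/P(\zeta)|^{1/j}\geq\frac1{C\dist(\zeta,X)}\qquad(\zeta\in\Omega').$$
So $P$ vanishes on the nonempty set $\partial\Omega'$. Hence $q\geq1$ and $\Omega'=\C\setminus P^{-1}(0)$. Let $\Gamma$ be a circle surrounding all zeros of $P$. Integrating by parts $q$ times, we get
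$$0=A_n\int_\Gamma\zeta^{q-1}g_n^{(k)}\,d\zeta=\int_\Gamma\frac{\zeta^{q-1}a(z_n+t_n\zeta)}{g_n/A_n}\,d\zeta\longrightarrow a(b')\int_\Gamma\frac{\zeta^{q-1}}{P}\,d\zeta\neq0.$$
This contradiction proves the claim.

By Rad\'o's theorem, $g$ extended by zero to $B\setminus\Omega$ is holomorphic in $B$. Then $gg^{(k)}=a$ throughout $B$, which is impossible at $b$.
\end{proof}

We turn to the region where $ff^{(k)}$ is large.

\begin{lemma}\label{Level}
There are $c_0\in(0,1/3)$ and $C_0>1$, depending only on $k$, with the following property. Let $f$ be meromorphic in $\triangle$, let $ff^{(k)}$ have no zeros, and let $|(f'/f)(0)|\leq k$. Then $|f'/f|\leq k+1$ and $|f^{(k)}/f|\leq C_0$ on $\overline D(0,c_0)$. If $|(f'/f)(0)|=k$, then also $|f^{(k)}/f|\geq1/C_0$ there.
\end{lemma}
\begin{proof}
Neither $f$ nor $f^{(k)}$ has a zero. By the Bergweiler--Langley theorem the functions $h=f'/f$ are spherically equicontinuous at $0$, so $|h|\leq k+1$ on a fixed disc $\overline D(0,3c_0)$. As $f^{(k)}/f$ is a polynomial in $h$ and its derivatives, the upper bound follows.

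If the lower bound fails, there are $f_n$ with $|h_n(0)|=k$, with $h_n\to h$ spherically in $\triangle$, and with $\min_{|z|\leq c_0}|f_n^{(k)}/f_n|\to0$. On $D(0,3c_0)$ we have $f_n/f_n(0)\to P$, where $P'/P=h$. By Hurwitz's theorem $P^{(k)}\equiv0$. So $P$ is a polynomial of degree less than $k$, and $h=P'/P$ throughout $\triangle$. All residues of $h_n$ are negative, so integration over small circles shows that $P$ has no zeros in $\triangle$. Hence $|h(0)|\leq k-1$, a contradiction.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{Flux}
There is $C_1=C_1(k)>1$ with the following property. Let $(f,a)$ be admissible near $\overline B$, where $B$ is a disc of radius $r$, and let $|a|\leq1$. For $0<\sigma\leq1/2$ and $L>0$ put
$$\psi=\min\{L,\log^+(\sigma/|H|)\}.$$
Let $S\subset B\cap\{|G|=\tau\}$ be a Borel set on which
$$r|f'/f|\leq1\quad\text{and}\quad C_1|H|\leq\sigma e^{-L}.$$
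Let $\chi$ be a Lipschitz function on $\overline B$ such that $\chi=1$ within distance $C_1\tau^{1/k}$ of $S$, and $\chi\psi=0$ on $\partial B$. Then
$$\mu(S)\leq\frac{C_1}{L^2}\int_B|\nabla(\chi\psi)|^2\,dxdy.$$
\end{lemma}
\begin{proof}
We may assume that $G$ is nonconstant. Put $W=\{z\in B:|H|<\sigma\}$, $d=\dist(\cdot,\partial W)$ and $h=f'/f$. In $W$ we have
$$ff^{(k)}H=G\,f^{(k)}/f=1+aH,\qquad |aH|\leq1/2.$$
So $ff^{(k)}$ has no zeros in $W$, and we may apply Lemma \ref{Level} on the discs $D(w,d(w))$. If $w\in W$ and $d(w)|h(w)|\leq k$, then
\begin{align}\label{lower}
|h|\leq\frac{k+1}{d(w)}\quad\text{and}\quad|G|\geq\frac{d(w)^k}{2C_0}\quad\text{on }\overline D(w,c_0d(w)).
\end{align}
If $d(w)|h(w)|=k$, then also
\begin{align}\label{upper}
|G|\leq2C_0d(w)^k\quad\text{on }\overline D(w,c_0d(w)).
\end{align}

Let $\gamma$ be the trajectory from $z\in S$, and put $s(u)=|\gamma'(u)|/d(\gamma(u))$. We claim that $\gamma$ has an initial arc in $W$ on which
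\begin{align}\label{claim}
\int s^2\,du\geq\delta,\qquad|H|\leq C|H(z)|,\qquad|\gamma-z|\leq C\tau^{1/k},
\end{align}
where $\delta,C>0$ depend only on $k$.

At $z$ we have $d|h|\leq1<k$. Let $u_1$ be the supremum of the times $u$ such that $\gamma$ is defined on $[0,u]$, lies in $W$, satisfies $d|h|<k$, and has $\int_0^us^2<1$. For $u<u_1$, the Cauchy--Schwarz inequality gives $\int_0^us\leq\sqrt u$. Hence
$$d(\gamma(u))\geq d(z)e^{-\sqrt u},\qquad|f(\gamma(u))|\geq|f(z)|e^{-k\sqrt u}.$$
Since $|G(\gamma(u))|=\tau e^{-u}$, it follows from $H=G/f^2$ and (\ref{lower}) that
$$|H(\gamma(u))|\leq e^{-u+2k\sqrt u}|H(z)|\leq e^{k^2}|H(z)|,\qquad d(\gamma(u))^k\leq2C_0\tau e^{-u}.$$
The two bounds for $d$ show that $u_1<\infty$ and that $\gamma([0,u_1))$ lies in a compact subset of $W$. So $\gamma$ continues past $u_1$. Its length up to $u_1$ is at most
$$\Big(\int_0^{u_1}d(\gamma(u))^2\,du\Big)^{1/2}\leq\sqrt k\,(2C_0\tau)^{1/k}.$$
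If $\int_0^{u_1}s^2=1$, then (\ref{claim}) holds.

Otherwise $d(w)|h(w)|=k$ at $w=\gamma(u_1)$. By (\ref{lower}) and (\ref{upper}), $\gamma$ reaches the boundary of $D(w,c_0d(w))$ within a further time $T=\log(4C_0^2)$. On this last arc $\int s\geq c_0/2$, so $\int s^2\geq c_0^2/(4T)$. On the same arc $|f|\geq e^{-k-1}|f(w)|$, so $|H|\leq e^{2k+2}|H(w)|$. Finally $d(w)\leq(2C_0\tau)^{1/k}$. Thus (\ref{claim}) holds in this case too.

Take $C_1>\max\{1,C,16/\delta\}$. Then $\chi\psi=L$ on the arcs in (\ref{claim}), and (\ref{area}) gives
$$\delta L^2\mu(S)\leq\int_W\frac{(\chi\psi)^2}{d^2}\,dxdy.$$
Since $H$ is holomorphic, the components of $W$ are simply connected by the maximum principle. The Lipschitz function $\chi\psi$ vanishes on $\partial W$. Hardy's inequality on each component finishes the proof.
\end{proof}

We apply Lemma \ref{Flux} in two situations.

\begin{lemma}\label{Hole}
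For each $\lambda\in(0,1)$ there is $r_0=r_0(k,\lambda)>0$ with the following property. Let $(f,a)$ be admissible near $\overline B$, where $B$ is a disc of radius $r\leq r_0$, and let $|a|\leq1$. Suppose that for some $M>0$,
$$\ell_f\geq2\lambda\quad\text{and}\quad M\leq\log|G|\leq2M\quad\text{on }\partial B.$$
Then $G$ has no zeros in $B$.
\end{lemma}
\begin{proof}
Suppose that $G$ has $p\geq1$ zeros in $B$, counted with multiplicity. Put $L=8C_1$ and $\tau_0=\lambda^ke^{-L}/(20C_1)$. Choose a regular value $\tau\in[\tau_0/2,\tau_0]$ of $|G|$. Let $K=\{z\in B:|G|\leq\tau\}$ and $U=B\setminus K$. Then $U$ has smooth boundary, and it is connected by the maximum principle. Let $\rho(z)$ be the infimum of the lengths of paths in $\overline U$ from $z$ to $\partial B$, and put $S=\{z\in\partial K:\rho(z)\leq4r\}$. We first show that
\begin{align}\label{quarter}
\mu(S)\geq\pi p/2.
\end{align}

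Let $\omega$ be harmonic in $U$, equal to $1$ on $\partial B$ and to $0$ on $K$. Let $\nu$ be the measure $|\nabla\omega|\,|dz|$ on $\partial K$, with the gradient taken from $U$. Then
$$1-\omega(z)=\frac1{2\pi}\int g_B(z,\zeta)\,d\nu(\zeta),$$
where the Green function $g_B$ of $B$ satisfies $|\nabla_zg_B|\leq2/|z-\zeta|$. Hence $\int_B|\nabla\omega|\,dxdy\leq2r\nu(\partial K)$. The function $\rho$ is Lipschitz, vanishes on $\partial B$, and has $|\nabla\rho|\leq1$. So Green's formula gives
$$\int_{\partial K}\rho\,d\nu=-\int_U\nabla\rho\cdot\nabla\omega\,dxdy\leq2r\nu(\partial K),$$
and therefore $\nu(S)\geq\nu(\partial K)/2$. With $M'=M+\log(1/\tau)$, the maximum principle gives $M'\omega\leq\log(|G|/\tau)\leq2M'\omega$ in $U$. Thus $M'\nu\leq\mu\leq2M'\nu$ on $\partial K$. As $\mu(\partial K)=2\pi p$, we obtain (\ref{quarter}).

Join each point of $S$ to $\partial B$ by a path in $\overline U$ of length at most $5r$. On these paths $1/|G|\leq2/\tau_0$. If $r_0$ is small, Lemma \ref{Lip} gives $\ell_f\geq\lambda$ on them. So $|f'/f|\leq1/\lambda$ on these paths and on $\partial B$. Let $A$ be the value of $|f|$ at some point of $\partial B$; then $A^2\geq\lambda^k$. After decreasing $r_0$, we have
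$$r|f'/f|<1\quad\text{and}\quad A/2\leq|f|\leq2A\quad\text{on }S\cup\partial B.$$
In particular $f(\partial B)$ has winding number zero about $0$, so $H=G/f^2$ has exactly $p$ zeros in $B$.

Put $\sigma=\lambda^k/(5A^2)\leq1/5$. On $\partial B$ we have $|H|\geq1/(4A^2)>\sigma$. On $S$ we have $C_1|H|\leq4C_1\tau_0/A^2=\sigma e^{-L}$. So Lemma \ref{Flux} applies with $\chi=1$. Since $H$ takes each value in $D(0,\sigma)$ exactly $p$ times in $B$, we have $\int_B|\nabla\psi|^2\,dxdy=2\pi pL$. Hence $\mu(S)\leq2\pi pC_1/L=\pi p/4$, contrary to (\ref{quarter}).
\end{proof}

\begin{lemma}\label{Small}
Let $0<r\leq\lambda<1$, and let $(f_n,a_n)$ be an admissible sequence near $\overline D(b,4r)$. Suppose that $|a_n|\leq1$ and $\log|G_n|\leq Qm_n$ there, where $Q>0$ and $m_n\to\infty$. Put
$$S_n(\tau)=\{z\in D(b,r/4):|G_n(z)|=\tau,\ \ell_{f_n}(z)\geq\lambda\}.$$
Then, with the flux taken for $G_n$,
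$$\lim_{\tau\to0}\ \limsup_{n\to\infty}\frac{\mu(S_n(\tau))}{m_n}=0.$$
\end{lemma}
\begin{proof}
Here $C$ denotes constants independent of $\tau$ and of large $n$. By Lemma \ref{Max}(i), $\log|H_n|\leq Cm_n$ on $D(b,3r)$. Let $B=D(b,r)$, and fix a Lipschitz function $0\leq\chi\leq1$ equal to $1$ on $D(b,r/2)$ and to $0$ on $\partial B$. For small $\tau$, Lemma \ref{Flux} applies to $S_n(\tau)$ with $\sigma=1/2$ and $L=\log(\lambda^k/(2C_1\tau))$.

Let $\Theta$ be the convex $C^1$ function on $\R$ which vanishes on $(-\infty,-L]$ and whose second derivative is the indicator function of $(-L,0)$. Then $v_n=\Theta(\log(|H_n|/\sigma))$ satisfies
$$\Delta v_n=|\nabla\psi_n|^2,\qquad0\leq v_n\leq CL(m_n+L)\quad\text{on }D(b,3r).$$
Integration against a fixed test function gives $\int_B|\nabla\psi_n|^2\,dxdy\leq CL(m_n+L)$. As $\psi_n\leq L$, Lemma \ref{Flux} yields $\mu(S_n(\tau))\leq C(m_n/L+1)$. Finally, $L\to\infty$ as $\tau\to0$.
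\end{proof}

\begin{lemma}\label{Disc}
Let $(f_n,a_n)$ be an admissible sequence in a domain $D$, and let $m_n\to\infty$. Suppose that the functions $u_n=m_n^{-1}\log|G_n|$ are locally uniformly bounded above, and that $u_n\geq c>0$ on a fixed disc. Then a subsequence has property (b), and along it $u_n\to V$ in $D\setminus g^{-1}(0)$, where $V$ is positive and harmonic in $D$.
\end{lemma}
\begin{proof}
Let $K_n=\{|G_n|\leq1\}$. Pass to a subsequence such that $u_n^+\to V$ in $L^1_{loc}$, with $V$ subharmonic, and such that $\min\{1,\dist(\cdot,K_n)\}$ converges in $D$. Let $K$ be the zero set of the latter limit. Every point of $K$ is a limit of points of $K_n$, and every compact subset of $D\setminus K$ misses $K_n$ for large $n$.

Let $\Omega$ be the component of $D\setminus K$ containing the given disc. In $\Omega$ the function $V$ is harmonic and positive, and $u_n\to V$ locally uniformly. So $G_n\to\infty$ in $\Omega$. By (\ref{GH}) and Lemma \ref{Rescale}, we may assume that $f_n/A_n\to g$ in $\Omega$, with $g$ zero-free there and (\ref{kinds}) valid.

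It suffices to show that $\partial\Omega\cap D$ is empty if $g$ is of the first kind, and is contained in $g^{-1}(0)$ if $g$ is of the second kind. Indeed, then $\Omega=D\setminus g^{-1}(0)$, and the locally bounded function $V|_\Omega$ extends to a positive harmonic function in $D$.

Suppose that some $b_0\in\partial\Omega\cap D$ violates this. Multiplying all $f_n$ by a fixed constant, we may assume that $|a_n|\leq1$ in a disc about $b_0$ with closure in $D$. We work inside that disc. The functions $\ell_{f_n}$ converge in $\Omega$ to a function $\ell$, and $\ell/\dist(\cdot,\partial\Omega)$ is unbounded in every neighbourhood of $b_0$. For the first kind this is Lemma \ref{Rado}. For the second kind it holds because $g(b_0)\neq0$.

So we can choose $z_0\in\Omega$ near $b_0$, with a nearest point $b\in\partial\Omega$, such that
$$4\lambda:=\ell(z_0)-2|z_0-b|>0.$$
Note that $b\in K$. Let $\zeta_t$ be the point of the segment $[z_0,b)$ at distance $t$ from $b$. By the choice of $b$ and by Lemma \ref{Lip},
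\begin{align}\label{radius}
D(\zeta_t,t)\subset\Omega,\qquad\ell(\zeta_t)\geq4\lambda.
\end{align}
Put $V^*(t)=\max_{\overline D(b,t)}V>0$. Fix $\epsilon>0$ with $1+\epsilon\leq2(1-\epsilon-2C_*\epsilon)$.

\medskip
\noindent{\it Case 1: $V^*(t)>(1-\epsilon)V^*(100t)$ for arbitrarily small $t$.}

Fix such a small $t$ with $10t\leq r_0(k,\lambda)$ and $40\pi t\leq\lambda$, and put $V_0=V^*(100t)$. For large $n$ we have $u_n\leq(1+\epsilon)V_0$ on $D(b,100t)$. There is also $z_n\in D(b,2t)$ with $u_n(z_n)\geq(1-\epsilon)V_0$, since otherwise $V\leq(1-\epsilon)V_0$ on $D(b,2t)$. Apply the minimum modulus theorem to $G_n/G_n(z_n)$, with centre $z_n$ and $R=10t$. We obtain a disc $B_n=D(z_n,s_n)$, $5t\leq s_n\leq10t$, with
$$(1-\epsilon-2C_*\epsilon)V_0\leq u_n\leq(1+\epsilon)V_0\quad\text{on }\partial B_n.$$
The disc $B_n$ contains $D(b,3t)$, and $\partial B_n$ passes through a point $\zeta_s$ with $3t\leq s\leq12t$. At this point $\ell_{f_n}\geq3\lambda$ for large $n$, by (\ref{radius}). Since $|G_n|>1$ on $\partial B_n$, Lemma \ref{Lip} gives $\ell_{f_n}\geq2\lambda$ on the whole circle. By Lemma \ref{Hole}, $G_n$ has no zeros in $B_n$. So $|G_n|>1$ on $D(b,3t)$ for large $n$, contrary to $b\in K$.

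\medskip
\noindent{\it Case 2: $V^*(t)\leq(1-\epsilon)V^*(100t)$ for all small $t$.}

Then $V(\zeta_t)=O(t^{2\alpha})$ for some $\alpha>0$. Consequently
\begin{align}\label{grad}
t|\nabla V(\zeta_t)|>\alpha V(\zeta_t)
\end{align}
for arbitrarily small $t$, since otherwise integration would bound $V(\zeta_t)$ below by a positive multiple of $t^\alpha$. Fix $r\leq\lambda$ so small that Lemma \ref{Small} applies at $b$. Let $t$ satisfy (\ref{grad}); we say below how small it must be.

Let $w_n$ be a branch of $\log G_n$ on $D(\zeta_t,t/2)$, and put $M_n=\operatorname{Re}w_n(\zeta_t)$. Then $M_n/m_n\to V(\zeta_t)$. For large $n$ we have $\operatorname{Re}w_n>0$, so $|w_n-w_n(\zeta_t)|\leq2M_n$ on $D(\zeta_t,t/4)$. Also $t|w_n'(\zeta_t)|\geq\alpha M_n$. By Landau's theorem for bounded functions, $w_n$ has an inverse branch on $D(w_n(\zeta_t),\beta M_n)$ with values in $D(\zeta_t,t/4)$, where $\beta>0$ depends only on $\alpha$. This branch maps the vertical diameter to an arc
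$$I_n\subset\{|G_n|=e^{M_n}\}\cap D(b,2t),\qquad\mu(I_n)=2\beta M_n.$$

Choose $R>2$, depending only on $\alpha$, such that
$$\Lambda_0:=\big(4\pi\beta^{-1}\log(1+R)\big)^{1/2}<\log\frac{1+R}3,$$
and put $R'=(1+R)\Lambda_0$. We now fix $t$ so that also $Rt\leq r/4$ and $(4R'+4)t\leq\lambda$.

Let $\tau\in(0,1)$. Follow the trajectory from each $z\in I_n$ until it reaches $\{|G_n|=\tau\}$ or $\partial D(b,Rt)$. For large $n$ this takes time at most $2M_n$. Let $\Lambda(z)$ be the length of this arc in the metric $|dw|/(t+|w-b|)$. By the Cauchy--Schwarz inequality and (\ref{area}),
$$\int_{I_n}\Lambda^2\,d\mu\leq2M_n\cdot2\pi\log(1+R).$$
So $\Lambda\leq\Lambda_0$ on a set of flux at least $\beta M_n$. An arc reaching $\partial D(b,Rt)$ has $\Lambda\geq\log((1+R)/3)$. Hence the arcs with $\Lambda\leq\Lambda_0$ end on $\{|G_n|=\tau\}\cap D(b,r/4)$, and their Euclidean length is at most $R't$.

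Let $\Lambda_1(z)$ be the Euclidean length of the part of the arc where $|G_n|\leq1$. In the same way,
$$\int_{I_n}\Lambda_1^2\,d\mu\leq\pi R^2t^2\log(1/\tau).$$
So $\Lambda_1\leq\tau t$ outside a set whose flux is bounded independently of $n$.

For large $n$, the points $z$ satisfying both bounds have flux at least $\beta M_n/2$. For such $z$, consider the segment $[\zeta_t,z]$ followed by the arc from $z$. Along this path
$$\int(1+1/|G_n|)\,|dw|\leq2(t/4+R't)+\Lambda_1(z)/\tau\leq(2R'+2)t.$$
By (\ref{radius}) and Lemma \ref{Lip}, its endpoint lies in $S_n(\tau)$. Since trajectories preserve flux,
$$\liminf_{n\to\infty}\frac{\mu(S_n(\tau))}{m_n}\geq\frac\beta2V(\zeta_t)>0.$$
The right side does not depend on $\tau$, which contradicts Lemma \ref{Small}.
\end{proof}

\begin{lemma}\label{Point}
Lemma \ref{Disc} remains true if the lower bound on a disc is replaced by $u_n(z_n)\geq1$ for some points $z_n\to z_*\in D$.
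\end{lemma}
\begin{proof}
Fix $r<1$ with $\overline D(z_*,2r)\subset D$, and put $m_n(t)=m_n+k\log(1/t)$. Call $t\in(0,r]$ \emph{good for $n$} if $D(z_n,t)$ contains a disc of radius $t/(4k)$ on which $\log(t^{-k}|G_n|)\geq m_n(t)/2$. By continuity, all small $t$ are good. Choose a good $t_n$ larger than half the supremum of the good values.

Suppose that $t_n\to0$ along a subsequence. Rescaling at $z_n$ by $t_n$ gives an admissible sequence in $\C$. The functions $\log|\tilde G_n|/m_n(t_n)$ are locally uniformly bounded above and are at least $1$ at the origin. Along a further subsequence they are at least $1/2$ on a fixed disc. By Lemma \ref{Disc} and Liouville's theorem, a subsequence converges to a constant outside at most $k-1$ points. By the maximum principle this constant is at least $1$. Now $D(0,2)$ contains $k$ disjoint closed discs of radius $1/(2k)$, and one of them misses the exceptional points. So $2t_n$ is good for large $n$ in this subsequence, contrary to the choice of $t_n$.

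Hence $t_n$ is bounded away from $0$. Along a subsequence we then have $u_n\geq1/3$ on a fixed disc, and Lemma \ref{Disc} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Main}.}
Suppose first that $G_n$ is locally bounded. By Lemma \ref{Max}(i) so is $H_n$, and we may assume $H_n\to H$. Near a point where $H\neq0$, the functions $f_n^2=G_n/H_n$ are bounded. Near a zero of $H$ we have $|f_nf_n^{(k)}|\geq1$ for large $n$, so the functions $1/f_n$ are bounded by Lemma \ref{Max}(ii). Thus $(f_n)$ is normal, and a subsequence has property (a).

Otherwise we may assume that $G_n(w_n)\to\infty$ for some $w_n\to w\in D$. We claim the following. If $B=D(p,r)$ has closure in $D$, and $\sup_E|G_n|\to\infty$ for some compact $E\subset B$, then a subsequence has property (b) in $B$.

Let $z_n\in B$ maximize $(r-|z-p|)^2\log^+|G_n(z)|$. Put $t_n=r-|z_n-p|$ and $m_n=\log|G_n(z_n)|$. Then $t_n^2m_n\to\infty$, and
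\begin{align}\label{weight}
\log|G_n(z)|\leq\frac{t_n^2m_n}{(r-|z-p|)^2}\qquad(z\in B).
\end{align}
Suppose that along a subsequence $t_n\to0$, with $(z_n-p)/|z_n-p|\to\theta$. Rescale at $z_n$ by $t_n$, and note that $\log(1/t_n)=o(m_n)$. By (\ref{weight}), Lemma \ref{Point} applies to $m_n^{-1}\log|\tilde G_n|$ in the half-plane $\operatorname{Re}(\bar\theta\zeta)<1$. It gives a positive harmonic function $V$ there with
$$V(\zeta)\leq(1-\operatorname{Re}(\bar\theta\zeta))^{-2}.$$
This is impossible, since Harnack's inequality gives $V(-x\theta)\geq V(0)/(1+x)$ for all $x>0$. So the points $z_n$ stay in a compact subset of $B$. The claim now follows from (\ref{weight}) and Lemma \ref{Point} in $B$.

Cover $D$ by discs $B_1,B_2,\dots$ with closures in $D$, such that $w\in B_1$ and each later disc meets an earlier one. Property (b) in one disc gives the hypothesis of the claim in every disc meeting it. So a diagonal subsequence has property (b) in each $B_j$, with constants $A_n^{(j)}$ and limit $g_j$. Comparing limits on overlaps, we see that $A_n^{(j)}/A_n^{(1)}$ has a finite positive limit for each $j$. Hence suitable multiples of the $g_j$ fit together to a holomorphic function $g$ in $D$ extending $g_1$, and $f_n/A_n^{(1)}\to g$ and $G_n\to\infty$ in $D\setminus g^{-1}(0)$. By the identity theorem, (\ref{kinds}) holds in $D$.
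\hfill$\square$

\section{The higher-order version of the Bergweiler--Eremenko theorem}
The Wang--Yang--Yang conjecture is the case of constant $a$ in the following theorem.

\begin{theorem}\label{Picard}
Let $f$ be a transcendental meromorphic function in $\C$, let $k\geq2$, and let $a\not\equiv0$ be a rational function. Then $ff^{(k)}-a$ has infinitely many zeros.
\end{theorem}

For families we obtain the following description.

\begin{theorem}\label{Family}
Let $k\geq2$, and let $a$ be holomorphic and zero-free in a domain $D\subset\C$. Let $\mathcal F$ be a family of meromorphic functions in $D$ such that $ff^{(k)}-a$ has no zeros for all $f\in\mathcal F$. Then every sequence in $\mathcal F$ has a subsequence $(f_n)$ such that either
\begin{itemize}
\item[(i)] $f_n$ converges spherically in $D$, or
\item[(ii)] $f_n/A_n\to P$ in the whole of $D$, where $A_n\to\infty$ and $P\not\equiv0$ is a polynomial of degree less than $k$.
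\end{itemize}
In particular, $\mathcal F$ is quasinormal of order $k-1$. It is normal if all zeros of its members have multiplicity at least $k$.
\end{theorem}

Every polynomial $P$ allowed in (ii) occurs, as $f_n=nP$ shows. So neither the order $k-1$ nor the multiplicity $k$ can be lowered.

In both proofs we use a consequence of the argument principle: under property (b), each zero of $g$ in $D$ is a limit of zeros of $f_n$. Thus the zeros of $G_n$ accumulate in $D$ exactly at the zeros of $g$.

\begin{lemma}\label{Rational}
If $g$ is a rational function with a pole in $\C$, and $c\in\C\setminus\{0\}$, then $gg^{(k)}-c$ has a zero in $\C$.
\end{lemma}
\begin{proof}
Otherwise $gg^{(k)}-c$ is the reciprocal of a nonconstant polynomial, so $gg^{(k)}\to c$ at infinity. Let $g(z)\sim\alpha z^j$ there, with $\alpha\neq0$. If $j<0$ or $j\geq k$, then $gg^{(k)}\sim\alpha'z^{2j-k}$ with $\alpha'\neq0$ and $2j\neq k$. If $0\leq j<k$, then $g^{(k)}=O(|z|^{-k-1})$, so $gg^{(k)}\to0$. In neither case is the limit $c$.
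\end{proof}

\noindent{\bf Proof of Theorem \ref{Picard}.}
Suppose that $ff^{(k)}-a$ has finitely many zeros. Then $(f,a)$ is admissible outside some disc, and $G$ and $H$ are meromorphic in $\C$ with finitely many poles. If $G$ were rational, Lemma \ref{Max}(i) on the discs $D(z,|z|/2)$ would show that $H$ has polynomial growth. Then $H$ and $f^2=G/H$ would be rational. So $G$ is transcendental, and
\begin{align}\label{growth}
r^{-k}\max_{|z|=r}|G(z)|\to\infty\qquad(r\to\infty).
\end{align}

Let $a(z)\sim cz^q$ at infinity, with $c\neq0$. For any $r_n\to\infty$, the pairs
$$f_n(\zeta)=r_n^{-(k+q)/2}f(r_n\zeta),\qquad a_n(\zeta)=r_n^{-q}a(r_n\zeta)$$
form an admissible sequence in $\C\setminus\{0\}$, with $G_n(\zeta)=r_n^{-k}G(r_n\zeta)$. By (\ref{growth}) and Theorem \ref{Main}, every such sequence has a subsequence with property (b). We draw three conclusions.

First, $G\to\infty$ uniformly on a sequence of circles about $0$ with radii tending to infinity. Hence $G$ has infinitely many zeros. Otherwise $1/G$ would be bounded near infinity by the maximum principle, and $G$ would be rational.

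Second, for each large integer $j$ there is $\rho_j\in[e^j,e^{j+1/2}]$ such that $G$ has no zeros with $\big|\log|z/\rho_j|\big|\leq1/(10k)$. Indeed, if this fails for infinitely many $j$, apply (b) along the corresponding radii $e^j$. The limit $g$ has at most $k-1$ zeros $\zeta$ in $\C\setminus\{0\}$. So some $s\in[0,1/2]$ differs by more than $1/(5k)$ from each of the numbers $\log|\zeta|$. Then $\rho_j=e^{j+s}$ works for large $j$ in the subsequence, a contradiction.

Third, let $\nu_j$ be the winding number about $0$ of $f$ along $|z|=\rho_j$. If $G$ has no zero in $\rho_j<|z|<\rho_{j+1}$, then $f$ has no zero or pole there, and $\nu_j=\nu_{j+1}$. We claim that if $j$ is large and $G$ does have a zero there, then
\begin{align}\label{wind}
\nu_j<\nu_{j+1}\leq k-1.
\end{align}
If this fails for infinitely many $j$, apply (b) along the corresponding radii $\rho_j$, assuming also that $\rho_{j+1}/\rho_j\to s>1$. By the choice of the $\rho_j$, the limit $g$ has no zeros on $|\zeta|=1$ or $|\zeta|=s$. It has a zero between these circles, because the rescaled functions $G_n$ do. So $g$ is a polynomial of degree less than $k$. For large $j$ in the subsequence, $\nu_j$ and $\nu_{j+1}$ are the numbers of zeros of $g$ in $D(0,1)$ and $D(0,s)$. This gives (\ref{wind}), a contradiction.

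Thus the integers $\nu_j$ are eventually nondecreasing and increase infinitely often, while after each increase they are at most $k-1$. This is impossible.
\hfill$\square$\\

\noindent{\bf Proof of Theorem \ref{Family}.}
Apply Theorem \ref{Main}. Property (a) gives (i), and so does property (b) with a limit of the first kind. So assume that $f_n/A_n\to P$ outside the zeros of $P$, with $A_n$ and $P$ as in (ii). By the maximum principle, it suffices to show that the poles of $f_n$ do not accumulate at a zero $z_*\in D$ of $P$.

Suppose that, along a subsequence, $f_n$ has poles $p_n\to z_*$. Since $z_*$ is also a limit of zeros of $f_n$, the distance $t_n$ from $p_n$ to the nearest zero tends to $0$. Rescale at $p_n$ by $t_n$. We get an admissible sequence in $\C$ whose coefficients tend to the constant $c=a(z_*)$. Each $\tilde f_n$ has a pole at $0$, no zeros in $\triangle$, and a zero on $\partial\triangle$.

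No subsequence of it has property (b). For $\tilde G_n(0)=0$ would force the limit to vanish at $0$, and then zeros of $\tilde f_n$ would tend to $0$. So by Theorem \ref{Main}, a subsequence converges spherically in $\C$ to a function $g$. It has a pole at $0$ and a zero on $\partial\triangle$. By Hurwitz's theorem, $gg^{(k)}-c$ has no zeros. By Theorem \ref{Picard}, $g$ is rational, and this contradicts Lemma \ref{Rational}. This proves (ii).

In case (ii), $f_n\to\infty$ outside at most $k-1$ points, so $\mathcal F$ is quasinormal of order $k-1$. If all zeros of the $f_n$ have multiplicity at least $k$, then $P$ has no zeros in $D$ by Hurwitz's theorem, and $f_n\to\infty$ throughout $D$. Hence $\mathcal F$ is normal in that case.
\hfill$\square$

\end{document}
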